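\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{H\arabic{assumption}}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nuc}[1]{\|#1\|_{\sigma,1}}
\newcommand{\fro}[1]{\|#1\|_{\sigma,2}}
\newcommand{\op}[1]{\|#1\|_{\sigma,\infty}}
\newcommand{\ps}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\KL}[2]{\mathrm{KL}\bigl(f(#1),f(#2)\bigr)}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\bar{\mathcal{X}}}
\newcommand{\hX}{\hat{\mathcal{X}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
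\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of the Risk Bound\\ for Multinomial Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multinomial matrix completion, low-rank matrices are estimated from
categorical responses observed at randomly chosen entries. Klopp, Lafond,
Moulines and Salmon bounded the Kullback-Leibler risk of the nuclear norm
penalized maximum likelihood estimator in this model. We give a short proof of
their bound, for the same estimator and the same regularization parameter. The
penalty is kept inside the supremum of the empirical process. The mean of this
supremum is then so small that Markov's inequality finishes the proof. No
peeling, localization or concentration inequality for empirical processes is
needed. The resulting bound is slightly stronger: it has no term of order
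$n^{-1/2}$ and is linear, rather than quadratic, in the number of parameter
matrices.
\end{abstract}

\noindent\textbf{MSC subject classifications:} Primary 62J02; secondary 62H12, 60B20.\\
\textbf{Keywords and phrases:} Matrix completion; multinomial model; nuclear norm; offset Rademacher process.

\section{Introduction}

Ratings, votes and answers to questionnaires form large tables in which most
cells are empty and each filled cell holds one of a few labels. A common model
lets the law of each label depend on the corresponding entry of one or several
low-rank matrices. For two labels, Davenport et al.\ \cite{DPBW} and Cai and
Zhou \cite{CZ} obtained squared errors of order $n^{-1/2}$ from $n$
observations. Klopp, Lafond, Moulines and Salmon \cite{KLMS} treated any finite
alphabet and non-uniform sampling. Their main result is that the nuclear norm
penalized maximum likelihood estimator attains the rate
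$r(m_1\vee m_2)\log(m_1+m_2)/n$ for $m_1\times m_2$ matrices of unknown rank
$r$, up to a remainder term.

The proof in \cite{KLMS} follows a scheme from \cite{NW,Klopp}. Convexity and a
bound on the score place the error in a cone. The cone is peeled into slices
according to the size of the risk. On each slice, the empirical process is
controlled by Massart's concentration inequality, symmetrization and
contraction, and a union bound reassembles the slices. The matrix Bernstein
inequality then handles the score and a Rademacher matrix.

Later analyses keep much of this structure. Alquier, Cottet and Lecu\'e
\cite{ACL} cover general Lipschitz losses by peeling with respect to two norms.
For the quadratic and Huber losses, Liu and Weng \cite{LW} remove the remainder
term by a different peeling, and the logarithm by sharper random matrix bounds.
The shortest earlier route that we know is the convexity argument of van de
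Geer \cite{vdG07,vdG08}; see also \cite{CLL}. It replaces peeling by a
reduction to one neighborhood of the true parameter. It still requires this
localization step, a convex loss, and a concentration inequality for the local
supremum.

In the present paper, all three requirements are removed. We subtract from the
empirical process the nuclear norm of the error, with the weight $\lambda$ used
by the estimator, and a small quadratic term. We then take a single supremum
over the whole parameter set. After symmetrization and contraction, this
supremum is \emph{zero} unless the operator norm of a Rademacher matrix exceeds
a fixed multiple of $\lambda$. That event is rare, so the mean of the supremum
is smaller than the target rate by a power of the dimension, and Markov's
inequality is enough. The only results quoted in the proof of the rate are the
matrix Bernstein inequality and Mirsky's inequality for singular values.

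The individual tools are known. The contraction principle is due to Ledoux and
Talagrand \cite{LT}, and we use the form and the proof of Meir and Zhang
\cite{MZ}, which allow an additive term. The closest precedent for our argument
is the work of Lecu\'e and Rigollet \cite{LR} on aggregation of a finite
dictionary. They carry a penalty and a quadratic term through symmetrization
and contraction, at the level of Laplace transforms. Quadratic offsets are
studied systematically in \cite{LRS,KRV}. The use of Mirsky's inequality in
place of projections on singular subspaces comes from \cite{OMFH}. Our
contribution is the observation that, with the nuclear norm in the offset, a
first moment already gives the high-probability bound of \cite{KLMS}.

Section~\ref{sec:bin} states the result for binary observations.
Section~\ref{sec:gen} states the main theorem, for a general alphabet, together
with the companion bound of \cite{KLMS} in which $\lambda$ need only dominate
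the score. The main theorem is proved in Section~\ref{sec:proofmain}. It does
not depend on the companion bound, which is proved in
Section~\ref{sec:proofscore} by the same method and a variance estimate. The
minimax lower bound and the algorithm of \cite{KLMS} are not discussed.

\subsection*{Notations}
We keep the notation of \cite{KLMS}. Let $[n]=\{1,\dots,n\}$,
$x_+=\max(x,0)$ and
\[
d=m_1+m_2,\qquad M=m_1\vee m_2,\qquad m=m_1\wedge m_2 .
\]
A matrix $X\in\RR^{m_1\times m_2}$ has entries $X_w$, $w\in[m_1]\times[m_2]$,
and singular values $\sigma_1(X)\ge\dots\ge\sigma_m(X)$. Its nuclear, Frobenius
and operator norms are $\nuc X$, $\fro X$ and $\op X$. We set
$\|X\|_\infty=\max_w|X_w|$ and $\ps{X}{X'}=\sum_wX_wX'_w$. A tensor
$\cX=(X^l)_{l=1}^q$ is a list of $q$ such matrices, with
$\cX_w=(X^l_w)_{l=1}^q$, $\|\cX\|_\infty=\max_l\|X^l\|_\infty$ and
$\rank(\cX)=\max_l\rank(X^l)$. A link function $f=(f^j)_{j=1}^p$ maps $\RR^q$
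to probability vectors on $[p]$, and
\[
k(x,y)=\sum_{j=1}^pf^j(x)\log\frac{f^j(x)}{f^j(y)},\qquad
\KL{\cX}{\cX'}=\frac1{m_1m_2}\sum_wk(\cX_w,\cX'_w).
\]

\section{Main results}
\subsection{One-bit matrix completion}\label{sec:bin}

The data are i.i.d.\ pairs $(\omega_i,Y_i)_{i=1}^n$. The location $\omega_i$
equals $w$ with probability $\pi_w$. Given $\omega_i$, the label $Y_i$ equals
$j\in\{1,2\}$ with probability $f^j(\bar X_{\omega_i})$. The unknown matrix
$\bar X$ has rank $r$ and satisfies $\|\bar X\|_\infty\le\gamma$ for a known
$\gamma>0$. The estimator is any
\[
\hat X\in\argmin_{\|X\|_\infty\le\gamma}
\Bigl\{-\frac1n\sum_{i=1}^n\log f^{Y_i}(X_{\omega_i})+\lambda\nuc X\Bigr\}.
\]
There is one assumption on the link and there are two on the sampling.

\begin{assumption}\label{H:bin}
On $[-\gamma,\gamma]$, the functions $f^1,f^2$ are positive and differentiable,
and for some constants $L_\gamma,K_\gamma>0$,
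\[
\frac{|(f^j)'|}{f^j}\le L_\gamma\quad(j=1,2),\qquad
\frac{((f^1)')^2}{8f^1f^2}\ge K_\gamma .
\]
\end{assumption}

\begin{assumption}\label{H:mu}
For some $\mu\ge1$, every $w$ satisfies $\pi_w\ge1/(\mu m_1m_2)$.
\end{assumption}

\begin{assumption}\label{H:nu}
For some $\nu\ge1$, all row sums and column sums of $(\pi_w)$ are at most $\nu/m$.
\end{assumption}

The regularization parameter chosen in \cite{KLMS} is
\begin{equation}\label{eq:lambda}
\lambda=6L_\gamma\sqrt{\frac{2\nu\log d}{mn}} .
\end{equation}

\begin{theorem}\label{th:bin}
Under \ref{H:bin}, \ref{H:mu} and \ref{H:nu}, with $\lambda$ given by
\eqref{eq:lambda}, the inequality
\[
\KL{\bar X}{\hat X}\le72(8r+1)\,\mu^2\nu\,\frac{L_\gamma^2}{K_\gamma}\,\frac{M\log d}{n}
\]
holds with probability at least $1-d^{-2}$.
\end{theorem}
\begin{proof}
This is proved in Section~\ref{sec:proofmain}.
\end{proof}

\begin{corollary}
On the event of Theorem~\ref{th:bin},
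\[
\frac{\fro{\hat X-\bar X}^2}{m_1m_2}\le72(8r+1)\,\mu^2\nu\,\frac{L_\gamma^2}{K_\gamma^2}\,\frac{M\log d}{n}.
\]
\end{corollary}
\begin{proof}
Apply the lower bound on $k$ of Lemma~\ref{lem:link} to each entry.
\end{proof}

\begin{remark}
In \cite{KLMS}, \ref{H:mu} is printed as $\pi_w\ge\mu/(m_1m_2)$. This is a
misprint, since one could then make the bounds arbitrarily small by decreasing
$\mu$. The form above is the one used in the proofs of \cite{KLMS} and in
\cite{Klopp}.
\end{remark}

\subsection{Extension to multi-class problems}\label{sec:gen}

The labels now lie in $[p]$. The parameter is a tensor
$\bX=(\bar X^l)_{l=1}^q$ with $\|\bX\|_\infty\le\gamma$ and $r=\rank(\bX)$, and
$\PP(Y_i=j\mid\omega_i)=f^j(\bX_{\omega_i})$. The estimator is any
\begin{equation}\label{eq:est}
\hX\in\argmin_{\|\cX\|_\infty\le\gamma}\Bigl\{\Phi(\cX)+\lambda\sum_{l=1}^q\nuc{X^l}\Bigr\},
\qquad\Phi(\cX)=-\frac1n\sum_{i=1}^n\log f^{Y_i}(\cX_{\omega_i}).
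\end{equation}
The next two assumptions replace \ref{H:bin}.

\begin{assumption}\label{H:fact}
On $[-\gamma,\gamma]^q$ we have $f^j(x)=\prod_{l=1}^qg_l^j(x_l)$, where the
$g_l^j$ are positive and differentiable.
\end{assumption}

\begin{assumption}\label{H:const}
For some $L_\gamma,K_\gamma>0$, we have $|(g_l^j)'|/g_l^j\le L_\gamma$ on
$[-\gamma,\gamma]$ for all $j,l$, and
\[
\sum_{j=1}^p\Bigl(\sqrt{f^j(x)}-\sqrt{f^j(y)}\Bigr)^2\ge K_\gamma\|x-y\|_2^2
\qquad\text{for }x,y\in[-\gamma,\gamma]^q .
\]
\end{assumption}

The last assumption is stated in \cite{KLMS} for two labels. In the general
case it is used there tacitly, to obtain the cone condition. We need it only
where we say so.

\begin{assumption}\label{H:cvx}
The functions $-\log g_l^j$ are convex on $[-\gamma,\gamma]$.
\end{assumption}

\begin{theorem}[Main theorem]\label{th:main}
Suppose that \ref{H:mu}--\ref{H:const} hold and that $\lambda$ is given by
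\eqref{eq:lambda}.
\begin{enumerate}
\item[(i)] For every $n\ge1$, with probability at least $1-d^{-2}$,
\[
\KL{\bX}{\hX}\le72(8r+1)\,\mu^2\nu\,\frac{qL_\gamma^2}{K_\gamma}\,\frac{M\log d}{n}.
\]
\item[(ii)] In the degenerate case $\bX=0$, if \ref{H:cvx} holds and
$n\ge2m\log(d)/(9\nu)$, then $\hX=0$ with probability at least $1-q/d$.
\end{enumerate}
\end{theorem}
\begin{proof}
This is proved in Section~\ref{sec:proofmain}.
\end{proof}

\begin{remark}
The final theorem of \cite[Section~2.3]{KLMS} states that, for
$n\ge2m\log(d)/(9\nu)$ and with probability at least $1-(2+q)/d$,
\[
\KL{\bX}{\hX}\le\mu\max\Bigl(\bar c\,\mu\nu\,\frac{q^2L_\gamma^2r}{K_\gamma}\frac{M\log d}n,\
\mathrm eH_\gamma\sqrt{\frac{\log d}n}\Bigr).
\]
Here $\bar c=24832$, and $H_\gamma$ bounds the functions $2|\log g_l^j|$ on
$[-\gamma,\gamma]$. Theorem~\ref{th:main} implies this statement: use (i) and
$72(8r+1)\le648r$ if $r\ge1$, and (ii) if $r=0$. The one-bit theorem of
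\cite[Section~2.1]{KLMS} is the case $p=2$, $q=1$.
\end{remark}

The companion bound does without \ref{H:nu} and \eqref{eq:lambda}. Let $E_i$ be
the matrix with a one at $\omega_i$ and zeros elsewhere. Let
$(\varepsilon_i)_{i=1}^n$ be independent uniform signs, independent of the
data, and set
\[
\Sigma_R=\frac1n\sum_{i=1}^n\varepsilon_iE_i,\qquad
\bar\Sigma^l=\nabla_{X^l}\Phi(\bX)
=-\frac1n\sum_{i=1}^n(\log g_l^{Y_i})'(\bar X^l_{\omega_i})\,E_i .
\]

\begin{theorem}\label{th:score}
Suppose that \ref{H:mu} and \ref{H:fact}--\ref{H:cvx} hold. With probability at
least $1-2/d$, simultaneously for all $\lambda>2\max_l\op{\bar\Sigma^l}$,
\[
\KL{\bX}{\hX}\le2\mu^2\,\frac{m_1m_2\,qr}{K_\gamma}
\Bigl(\lambda^2+192\bigl(L_\gamma\EE\op{\Sigma_R}\bigr)^2\Bigr).
\]
\end{theorem}
\begin{proof}
This is proved in Section~\ref{sec:proofscore}.
\end{proof}

\begin{remark}
The bound printed in the first theorem of \cite[Section~2.3]{KLMS} is
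\begin{equation}\label{eq:printed}
\mu\max\Bigl(4\mu\frac{m_1m_2r}{K_\gamma}
\bigl(\lambda^2+256\,\mathrm e\,(qL_\gamma\EE\op{\Sigma_R})^2\bigr),\
\mathrm eH_\gamma\sqrt{\frac{\log d}n}\Bigr).
\end{equation}
Theorem~\ref{th:score} implies it as printed for $q\le2$, and for all $q$ once
$\lambda^2$ is replaced by $q\lambda^2$. A correction is unavoidable:
\eqref{eq:printed} is false for large $q$, and it is also false without
\ref{H:cvx}. Both examples are given in Remark~\ref{rem:examples}. Neither
affects the main theorem.
\end{remark}

\section{Proofs of main results}

We write $L=L_\gamma$, $K=K_\gamma$ and $\kappa=K/(\mu m_1m_2)$. For a function
$h$ of one observation, let $Ph=\EE h(\omega_1,Y_1)$ and
$P_nh=n^{-1}\sum_ih(\omega_i,Y_i)$. For $l\in[q]$ and $\Delta$ in the box
$\mathcal B_l=\{\Delta:\|\bar X^l+\Delta\|_\infty\le\gamma\}$, define
\[
\ell^l_\Delta(w,j)=\log g_l^j(\bar X^l_w)-\log g_l^j(\bar X^l_w+\Delta_w).
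\]
By \ref{H:const}, this is an $L$-Lipschitz function of $\Delta_w$. Set
$\Delta^l=\hat X^l-\bar X^l$. By \ref{H:fact},
\[
\Phi(\hX)-\Phi(\bX)=\sum_lP_n\ell^l_{\Delta^l},\qquad
D:=\sum_w\pi_w\,k(\bX_w,\hX_w)=\sum_lP\ell^l_{\Delta^l},
\]
where $P$ acts with $\Delta^l$ held fixed. From \ref{H:mu} and
Lemma~\ref{lem:link},
\begin{equation}\label{eq:D}
\KL{\bX}{\hX}\le\mu D,\qquad
D\ge K\sum_l\sum_w\pi_w(\Delta^l_w)^2\ge\kappa\sum_l\fro{\Delta^l}^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{th:bin} and Theorem~\ref{th:main}}\label{sec:proofmain}

\begin{proof}
By Lemma~\ref{lem:link}, Theorem~\ref{th:bin} is a special case of
Theorem~\ref{th:main}(i). The same lemma gives $\KL{\bX}{\hX}\le qL^2/K$, which
proves (i) when $n<2m\log(d)/\nu$. In Steps 1--3 we therefore take
$n\ge2m\log(d)/\nu$.

\smallskip\noindent\textbf{Step 1. A deterministic inequality.}
Let $Z=\sum_lZ_l$, where
\[
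Z_l=\sup_{\Delta\in\mathcal B_l}
\Bigl\{(P-P_n)\ell^l_\Delta-\lambda\nuc\Delta-\frac\kappa4\fro\Delta^2\Bigr\}.
\]
The choice $\Delta=0$ shows that $Z_l\ge0$. Comparing $\hX$ with $\bX$ in
\eqref{eq:est} and using Lemma~\ref{lem:mirsky}, we get
\[
\sum_lP_n\ell^l_{\Delta^l}\le\lambda\sum_l\bigl(\nuc{\bar X^l}-\nuc{\hat X^l}\bigr)
\le\lambda\sum_l\bigl(2\sqrt r\,\fro{\Delta^l}-\nuc{\Delta^l}\bigr).
\]
Add $\sum_l(P-P_n)\ell^l_{\Delta^l}$ and bound it by the definition of $Z_l$.
The nuclear norms cancel, and
\[
D\le Z+\sum_l\Bigl(2\lambda\sqrt r\,\fro{\Delta^l}+\frac\kappa4\fro{\Delta^l}^2\Bigr)
\le Z+\frac{4qr\lambda^2}\kappa+\frac\kappa2\sum_l\fro{\Delta^l}^2 .
\]
The last term is at most $D/2$ by \eqref{eq:D}. Hence
\begin{equation}\label{eq:basic}
D\le8qr\lambda^2/\kappa+2Z .
\end{equation}

\noindent\textbf{Step 2. The mean of $Z$.}
By duality and $\nuc\Delta\le\sqrt m\,\fro\Delta$,
\[
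2L\ps{\Sigma_R}{\Delta}-\lambda\nuc\Delta
\le\bigl(2L\op{\Sigma_R}-\lambda\bigr)_+\sqrt m\,\fro\Delta .
\]
Lemma~\ref{lem:comp} and the inequality $ax-\kappa x^2/4\le a^2/\kappa$ now give
\begin{equation}\label{eq:EZ}
\EE Z_l\le\EE\sup_{\Delta\in\mathcal B_l}
\Bigl\{2L\ps{\Sigma_R}\Delta-\lambda\nuc\Delta-\frac\kappa4\fro\Delta^2\Bigr\}
\le\frac m\kappa\,\EE\bigl(2L\op{\Sigma_R}-\lambda\bigr)_+^2 .
\end{equation}

\noindent\textbf{Step 3. Markov's inequality.}
Let $\tau=\lambda/(2L)$, so that $n\tau^2=18\nu\log(d)/m$. The lower bound on
$n$ means that $\tau\le3\nu/m$. By Proposition~\ref{prop:bern}, for $u\ge1$,
\[
\PP\bigl(\op{\Sigma_R}\ge u\tau\bigr)\le d\exp\Bigl(-\frac{18u^2\log d}{2+2u}\Bigr)\le d^{\,1-9u/2}.
\]
Since $d\ge2$, it follows that
\[
\EE\bigl(2L\op{\Sigma_R}-\lambda\bigr)_+^2
\le\lambda^2\int_1^\infty2(u-1)\,d^{\,1-9u/2}\,\mathrm du
=\frac{2\lambda^2d^{-7/2}}{(\frac92\log d)^2}\le\lambda^2d^{-3}.
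\]
With \eqref{eq:EZ} and $2m\le d$, this gives
$\EE[2Z]\le d^{-2}q\lambda^2/\kappa$. As $Z\ge0$, we have
$2Z\le q\lambda^2/\kappa$ with probability at least $1-d^{-2}$. On this event,
\eqref{eq:D} and \eqref{eq:basic} yield
$\KL{\bX}{\hX}\le(8r+1)\mu q\lambda^2/\kappa$, which is (i).

\smallskip\noindent\textbf{The degenerate case.}
Proposition~\ref{prop:bern} applies to $\bar\Sigma^l/L$, because
$\sum_jf^j(x)(\log g^j_l)'(x_l)=\partial_l\sum_jf^j(x)=0$. Under the hypotheses
of (ii), $\tau\le9\nu/m$, so
$\PP(\op{\bar\Sigma^l}\ge\lambda/2)\le d^{\,1-18/8}\le1/d$. Outside these $q$
events, convexity shows that the criterion in \eqref{eq:est} at any $\cX$
exceeds its value at $\bX=0$ by at least $(\lambda/2)\sum_l\nuc{X^l}$. Thus
$\hX=0$.
\end{proof}

It remains to check the four standard facts used above. The first is
symmetrization and contraction with an offset, as in \cite{MZ,LR}.

\begin{lemma}\label{lem:comp}
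For any nonempty $T\subset\mathcal B_l$ and any bounded $c:T\to\RR$, both
non-random,
\[
\EE\sup_{\Delta\in T}\bigl\{(P-P_n)\ell^l_\Delta-c(\Delta)\bigr\}
\le\EE\sup_{\Delta\in T}\bigl\{2L\ps{\Sigma_R}\Delta-c(\Delta)\bigr\}.
\]
\end{lemma}
\begin{proof}
Let $z_i=(\omega_i,Y_i)$ and let $(z_i')$ be an independent copy of the sample.
By Jensen's inequality, and because $z_i$ and $z'_i$ can be exchanged, the left
side is at most
\[
\EE\sup_{\Delta\in T}\Bigl\{\frac1n\sum_i\varepsilon_i
\bigl(\ell^l_\Delta(z_i')-\ell^l_\Delta(z_i)\bigr)-c(\Delta)\Bigr\}
\le\EE\sup_{\Delta\in T}\Bigl\{\frac2n\sum_i\varepsilon_i\ell^l_\Delta(z_i)-c(\Delta)\Bigr\}.
\]
For the displayed inequality, split the supremum in two and give half of $c$ to
each sample.

Next, let $A,u,v$ be bounded functions on $T$ with
$|u(s)-u(t)|\le|v(s)-v(t)|$ for all $s,t$. Then
\[
\sup(A+u)+\sup(A-u)\le\sup_{s,t}\bigl\{A(s)+A(t)+|v(s)-v(t)|\bigr\}=\sup(A+v)+\sup(A-v),
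\]
where the equality holds by symmetry in $s$ and $t$. Condition on all variables
except $\varepsilon_i$, and take $u(\Delta)=2\ell^l_\Delta(z_i)/n$ and
$v(\Delta)=2L\Delta_{\omega_i}/n$. We see that replacing $\ell^l_\Delta(z_i)$
by $L\Delta_{\omega_i}$ does not decrease the expected supremum. Doing so for
$i=1,\dots,n$ in turn proves the claim.
\end{proof}

\begin{lemma}\label{lem:mirsky}
Let $\rank(X)\le r\le m$ and $a(\Delta)=\sum_{i\le r}\sigma_i(\Delta)$. Then
$a(\Delta)\le\sqrt r\,\fro\Delta$ and
\[
\nuc X-\nuc{X+\Delta}\le2a(\Delta)-\nuc\Delta\le a(\Delta).
\]
\end{lemma}
\begin{proof}
Mirsky's inequality (\cite{Mirsky}; see also \cite[Lemma~1]{OMFH}) states that
$\nuc{A-B}\ge\sum_i|\sigma_i(A)-\sigma_i(B)|$ for any two matrices of the same
size. With $A=X$ and $B=-\Delta$,
\[
\nuc{X+\Delta}\ge\sum_{i\le r}\bigl(\sigma_i(X)-\sigma_i(\Delta)\bigr)+\sum_{i>r}\sigma_i(\Delta)
=\nuc X-2a(\Delta)+\nuc\Delta .
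\]
The other two bounds follow from Cauchy-Schwarz and from $a(\Delta)\le\nuc\Delta$.
\end{proof}

\begin{lemma}\label{lem:link}
Under \ref{H:fact} and \ref{H:const}, all $x,y\in[-\gamma,\gamma]^q$ satisfy
\[
K\|x-y\|_2^2\le k(x,y)\le L\|x-y\|_1\qquad\text{and}\qquad k(x,y)\le qL^2/K .
\]
For $p=2$ and $q=1$, \ref{H:bin} implies \ref{H:fact} and \ref{H:const} with
the same constants.
\end{lemma}
\begin{proof}
The inequality $-\log t\ge2(1-\sqrt t)$ shows that $k(x,y)$ is at least the sum
in \ref{H:const}, which gives the lower bound. The upper bound holds because
each $\log g^j_l$ is $L$-Lipschitz. Together they give $k\le L\sqrt{qk/K}$,
that is, $k\le qL^2/K$.

Under \ref{H:bin}, take $g^j_1=f^j$ and write
$(\sqrt{f^1},\sqrt{f^2})=(\sin\theta,\cos\theta)$ with $0<\theta<\pi/2$. Then
$(\theta')^2=((f^1)')^2/(4f^1f^2)\ge2K$. With
$\delta=|\theta(x)-\theta(y)|\le\pi/2$, the sum in \ref{H:const} equals
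$4\sin^2(\delta/2)\ge\delta^2/2\ge K(x-y)^2$, by the mean value theorem.
\end{proof}

\begin{proposition}\label{prop:bern}
Let $(\omega_i,\zeta_i)_{i=1}^n$ be i.i.d., with $|\zeta_i|\le1$ and
$\EE[\zeta_i\mid\omega_i]=0$. Under \ref{H:nu}, for all $t>0$,
\[
\PP\Bigl(\Bigl\|\frac1n\sum_i\zeta_iE_i\Bigr\|_{\sigma,\infty}\ge t\Bigr)
\le d\exp\Bigl(-\frac{nt^2}{2\nu/m+2t/3}\Bigr).
\]
\end{proposition}
\begin{proof}
Let $W_i$ be independent centered $m_1\times m_2$ matrices with $\op{W_i}\le1$,
such that $\sum_i\EE W_iW_i^\top$ and $\sum_i\EE W_i^\top W_i$ have operator
norm at most $v$. The matrix Bernstein inequality \cite[Theorem~1.6]{Tropp}
states that $\PP(\op{\sum_iW_i}\ge x)\le d\exp(-x^2/(2v+2x/3))$. For
$W_i=\zeta_iE_i$, the matrices $\EE W_iW_i^\top$ and $\EE W_i^\top W_i$ are
diagonal, with entries bounded by the row sums and the column sums of
$(\pi_w)$. We may thus take $v=n\nu/m$ and $x=nt$.
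\end{proof}

\subsection{Proof of Theorem~\ref{th:score}}\label{sec:proofscore}

Here $\lambda$ may be too small to dominate $2L\op{\Sigma_R}$. We therefore use
the usual cone condition, and apply Lemma~\ref{lem:comp} with another offset.

\begin{proof}
\textbf{Step 1. The cone.}
Let $\lambda>2\max_l\op{\bar\Sigma^l}$. Problem \eqref{eq:est} separates over
$l$. Convexity, the optimality of $\hat X^l$ and Lemma~\ref{lem:mirsky} give
\begin{equation}\label{eq:cone}
-\frac\lambda2\nuc{\Delta^l}\le\ps{\bar\Sigma^l}{\Delta^l}\le P_n\ell^l_{\Delta^l}
\le\lambda\bigl(2a(\Delta^l)-\nuc{\Delta^l}\bigr)\le\lambda\sqrt r\,\fro{\Delta^l}.
\end{equation}
Hence $\nuc{\Delta^l}\le4a(\Delta^l)$, and $\Delta^l$ belongs to
\[
\mathcal C=\bigl\{\Delta:\ \|\Delta\|_\infty\le2\gamma,\ \nuc\Delta\le4\sqrt r\,\fro\Delta\bigr\}.
\]
If $r=0$, then $\mathcal C=\{0\}$ and we are done. Let $r\ge1$.

\smallskip\noindent\textbf{Step 2. The linear process.}
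Put $N(\Delta)^2=K\sum_w\pi_w\Delta_w^2\ge\kappa\fro\Delta^2$ and
\[
s=8L\sqrt{r/\kappa}\;\EE\op{\Sigma_R},\qquad
V=\max\bigl\{2L\ps{\Sigma_R}\Delta:\ \Delta\in\mathcal C,\ N(\Delta)\le s\bigr\}.
\]
The matrices in this maximum satisfy $\nuc\Delta\le4s\sqrt{r/\kappa}$, so
$\EE V\le s^2$. Lemma~\ref{lem:link} with $x-y=(2\gamma,0,\dots,0)$ gives
$2\gamma K\le L$. The summands $2L\varepsilon_i\Delta_{\omega_i}/n$ are
therefore bounded by $2L^2/(Kn)$, and their variances are at most
$4L^2s^2/(Kn^2)$. By Lemma~\ref{lem:lower}, $s^2\ge64L^2M/(3Kn)$.
Lemma~\ref{lem:var} now gives
\[
\Var V\le\frac{8L^2s^2}{Kn}\le\frac{3s^4}{8M}\le\frac{s^4}d .
\]
The set $\mathcal C$ is stable under multiplication by scalars in $[0,1]$, so
$2L\ps{\Sigma_R}\Delta\le V\max(1,N(\Delta)/s)$ on $\mathcal C$. Since
$0\le V\le s^2+|V-\EE V|$, every $\Delta\in\mathcal C$ satisfies
\begin{equation}\label{eq:lin}
2L\ps{\Sigma_R}\Delta-\frac{N(\Delta)^2}4\le\max\Bigl(V,\frac{V^2}{s^2}\Bigr)
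\le\frac{(s^2+|V-\EE V|)^2}{s^2}\le2s^2+\frac{2(V-\EE V)^2}{s^2}.
\end{equation}

\noindent\textbf{Step 3. Markov's inequality.}
Let
\[
Z'_l=\sup_{\Delta\in\mathcal B_l\cap\mathcal C}
\bigl((P-P_n)\ell^l_\Delta-N(\Delta)^2/4-2s^2\bigr)_+ .
\]
This is the supremum of Lemma~\ref{lem:comp} for $T=\mathcal B_l\cap\mathcal C$,
with $c(0)=0$ and $c(\Delta)=N(\Delta)^2/4+2s^2$ for $\Delta\neq0$. By that
lemma and \eqref{eq:lin}, $\EE Z'_l\le2\Var(V)/s^2\le2s^2/d$. The event
$\{\sum_lZ'_l\le qs^2\}$ thus has probability at least $1-2/d$, and it does not
depend on $\lambda$. On this event, by \eqref{eq:cone} and \eqref{eq:D},
\[
D\le\sum_l\Bigl(\lambda\sqrt{r/\kappa}\,N(\Delta^l)+\frac{N(\Delta^l)^2}4\Bigr)+3qs^2
\le\frac{qr\lambda^2}\kappa+\frac D2+3qs^2 .
\]
Hence $\KL{\bX}{\hX}\le\mu D\le2\mu q\,(r\lambda^2/\kappa+3s^2)$, which is the
stated bound.
\end{proof}

The next variance bound is known; see \cite[Theorem~11.10]{BLM}. We include the
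usual proof.

\begin{lemma}\label{lem:var}
Let $\xi_1,\dots,\xi_n$ be independent, each drawn from a finite family of
continuous functions on a compact set $T$. Suppose that $\EE\xi_i(t)=0$,
$|\xi_i(t)|\le b$ and $\EE\xi_i(t)^2\le v$ for all $i$ and $t$. Then
$V=\max_t\sum_i\xi_i(t)$ satisfies $\Var V\le nv+2b\,\EE V$.
\end{lemma}
\begin{proof}
Let $t_*$ attain $V$. Let $t_i$ attain $V_i=\max_t\sum_{j\ne i}\xi_j(t)$, chosen
as a function of $(\xi_j)_{j\neq i}$. Then $\eta_i=\xi_i(t_i)$ is centered,
$\EE\eta_i^2\le v$, and $\eta_i\le V-V_i\le\xi_i(t_*)\le b$. Consequently
\[
(V-V_i)^2-\eta_i^2\le2b\,(V-V_i-\eta_i)\qquad\text{and}\qquad\sum_i(V-V_i)\le V .
\]
As $V_i$ does not depend on $\xi_i$, the Efron-Stein inequality
\cite[Theorem~3.1]{BLM} gives $\Var V\le\sum_i\EE(V-V_i)^2\le nv+2b\,\EE V$.
\end{proof}

\begin{lemma}\label{lem:lower}
For any sampling distribution, $(\EE\op{\Sigma_R})^2\ge1/(3mn)$.
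\end{lemma}
\begin{proof}
Let $F=n\fro{\Sigma_R}$, so that
$F^2=\sum_{i,j}\varepsilon_i\varepsilon_j\mathbf 1_{\{\omega_i=\omega_j\}}$.
Then $\EE F^2=n$ and $\EE F^4\le3n^2$. H\"older's inequality gives
$(\EE F)^2\ge(\EE F^2)^3/\EE F^4\ge n/3$. Finally,
$F\le n\sqrt m\,\op{\Sigma_R}$.
\end{proof}

\begin{remark}\label{rem:examples}
Two examples explain the differences between Theorem~\ref{th:score} and
\eqref{eq:printed}. Sampling is uniform in both.

\emph{The factor $q$.} In \cite{KLMS}, a factor $\sqrt q$ is lost when
$\sum_l\fro{\Delta^l}$ is compared with $(\sum_l\fro{\Delta^l}^2)^{1/2}$. To
see that it matters, let $m_1=m_2=2$, and let each label consist of $q$
independent bits with logits $x_1,\dots,x_q$. Let all entries of $\bX$ equal
$\gamma$, and take $\lambda=\gamma/8$. As $n\to\infty$, both $\bar\Sigma^l$ and
$\EE\op{\Sigma_R}$ tend to $0$, and
$\op{\nabla_{X^l}\Phi(0)}\to\tanh(\gamma/2)/4<\lambda$. With probability
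tending to one, $\lambda$ is admissible and $\hX=0$. Now let $\gamma\to0$. The
divergence $\KL{\bX}{0}$ is equivalent to $q\gamma^2/8$. The best $K_\gamma$
tends to $1/16$, so the limit in $n$ of \eqref{eq:printed}, namely
$16\lambda^2/K_\gamma$, is equivalent to $4\gamma^2$. Thus \eqref{eq:printed}
fails for $q>32$.

\emph{Convexity.} Let $p=2$, $q=1$, $\gamma=1$, $\bar X=0$ and $n=m_1m_2$. Take
$f^1(x)=1/2+\delta x+x^3/4$ with $0<\delta\le1/8$, and $H_\gamma=2\log8$. Since
$\op{\bar\Sigma^1}\le2\delta$, the value $\lambda=5\delta$ is admissible. As
$\delta\to0$, $|\hat X_w|\to1$ at every entry $w$ observed exactly once. The
proportion of such entries tends to $1/\mathrm e$ in probability as
$n\to\infty$. If $\delta$ decreases fast enough with $n$, the divergence stays
bounded away from zero, while \eqref{eq:printed} tends to zero.
\end{remark}

\end{document}
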